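# Connes' integral on weak Lorentz ideals via Hadamard's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponge and Tian constructed Dixmier traces on weak Lorentz ideals directly from eigenvalues, and characterized the measurable operators spectrally. The difficult step is the asymptotic additivity of eigenvalue sums of non-normal operators, which they take from the theory of Kalton and Lord–Sukochev–Zanin. We prove this step from one application of Hadamard's determinant inequality to a finite matrix. This gives a short proof of their theorem in full generality, using no function theory. We also give short proofs of their two theorems on Weyl operators.

## 1. Introduction

### The theorem

Let $\mathcal H$ be a separable infinite-dimensional complex Hilbert space. For a compact operator $T$, let $\mu_0(T)\ge\mu_1(T)\ge\cdots$ be its singular values. An *eigenvalue sequence* $(\lambda_j(T))_{j\ge0}$ lists the nonzero eigenvalues with algebraic multiplicity, in order of non-increasing modulus, padded with zeros if necessary.

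Let $g:[0,\infty)\to(0,\infty)$ be continuous, eventually decreasing, and regularly varying of index $-1$. The last condition means that $g(ct)/g(t)\to c^{-1}$ as $t\to\infty$, for every $c>0$. Assume that $G(t)=\int_0^t g(s)\,ds\to\infty$. The *weak Lorentz ideal* $\mathcal L_g$ consists of the compact operators with
$$\|T\|_g:=\sup_j \frac{\mu_j(T)}{g(j)}<\infty .$$
The closure of the finite-rank operators in $\mathcal L_g$ is denoted $(\mathcal L_g)_0$.

Fix an orthonormal basis $(\xi_j)$ and put $T_g\xi_j=g(j)\xi_j$. A *trace* on $\mathcal L_g$ is a linear functional $\varphi$ that vanishes on the commutators $XT-TX$, with $X$ bounded and $T\in\mathcal L_g$. It is *normalized* if $\varphi(T_g)=1$. An *extended limit* is a positive linear functional on $\ell_\infty$ that extends the ordinary limit. For $N\ge1$, put
$$s_N(T)=\sum_{j<N}\lambda_j(T),\qquad \tau_N(T)=\frac{s_N(T)}{G(N)}.$$
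Throughout, $C$ denotes constants depending only on $g$.

**Theorem 1** (Ponge–Tian [13]).

**(a) Additivity.** For $S,T\in\mathcal L_g$ and any choice of eigenvalue sequences,
$$|s_N(S+T)-s_N(S)-s_N(T)|\le C\big(\|S\|_g+\|T\|_g\big)Ng(N)=o(G(N)).$$

**(b) Dixmier traces.** For every extended limit $\omega$, the formula $\operatorname{Tr}_\omega(T)=\omega\big((\tau_N(T))_N\big)$ defines a positive normalized trace on $\mathcal L_g$. It vanishes on $(\mathcal L_g)_0$, and
$$|\operatorname{Tr}_\omega (T)|\le\operatorname{Tr}_\omega(|T|)\le\sup_N\tau_N(|T|).$$

**(c) Spectral characterization of measurability.** For $T\in\mathcal L_g$ and $L\in\mathbb C$, the following are equivalent:

1. $T$ is measurable with integral $L$, that is, $\operatorname{Tr}_\omega(T)=L$ for every $\omega$.
2. $\tau_N(T)\to L$ for some eigenvalue sequence.
3. $\tau_N(T)\to L$ for every eigenvalue sequence.

**(d) Connes' integral.** The operators for which $\lim_N\tau_N(T)$ exists form a closed subspace of $\mathcal L_g$. On this subspace the limit is a positive continuous linear functional. The limit exists and is zero on commutators and on $(\mathcal L_g)_0$.

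Connes asked, for $g(t)=1/(t+1)$, for a proof of (d) without extended limits (see [12]). As in [12, 13], our proof of (d) does not use them.

### Previous proofs

The substance of the theorem is (a). I know of two earlier routes to it.

*Kalton's method.* Ponge and Tian quote the estimate from Lord–Sukochev–Zanin [10, Lemma 5.6.4], checking its hypothesis by results of Kalton [8] and Sukochev–Zanin [14]. Ponge [12] had treated $g(t)=1/(t+1)$ by quoting the first edition of [10]. The analytic core of this theory is [8, Theorem 2.7], which compares the eigenvalue sums of $T$ with those of its real and imaginary parts. Its proof uses an additivity estimate for normal operators, a specially constructed subharmonic function $h$, the plurisubharmonicity of $T\mapsto\sum h(\lambda_j(T))$, and an average over the operators $T+e^{i\theta}T^*$.

*Regularized determinants.* For $g(t)=1/(t+1)$, Araújo, Pellegrino, Raposo and Santos [1] recently proved additivity with error $o(\log N)$. They use White's trace theorem, joint holomorphy of an infinite determinant, Jensen's formula, and harmonicity of ultralimits. Núñez-Alarcón, Pellegrino and Serrano-Rodríguez [11] obtain the error $O(1)$ by combining the determinant with a stability theorem for the spherical mean-value identity. These two papers also cover Banach spaces, which we do not consider.

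### What is new

The contribution is the proof. We show directly that, in a suitable orthonormal basis, $s_N(T)$ is the sum of the first $N$ diagonal entries of $T$ up to $O(Ng(N))$. Any two operators share such a basis, and diagonal entries are additive.

Comparisons between eigenvalue sums and diagonal sums are known from the theory of modulated operators of Kalton–Lord–Potapov–Sukochev [9]; see also Goffeng–Usachev [6]. In [9] the comparison is deduced from Kalton's theory. Here it comes first, from the matrix inequality of Lemma 2.

The proof uses no holomorphic or subharmonic functions, no infinite determinants, no description of commutator spaces, and no reduction to normal operators. It also does not use Lidskii's trace theorem, which instead follows from it (see the remark in Section 4).

## 2. Standard facts

Besides basic spectral theory, we use the following textbook results.

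**Hadamard's inequality.** The modulus of the determinant of a square matrix is at most the product of the Euclidean norms of its columns.

**Singular values** [7, Chapter II]. We have $\mu_j(XTY)\le\|X\|\mu_j(T)\|Y\|$, and the inequalities of Ky Fan and Weyl:
$$\mu_{j+k}(S+T)\le\mu_j(S)+\mu_k(T),\qquad \sum_{j<N}|\lambda_j(T)|^p\le\sum_{j<N}\mu_j(T)^p\quad(p>0).$$

**Karamata's theorem** [2, Theorem 1.5.11]. Let $f$ be positive, continuous, and regularly varying of index $\sigma$. Then $tf(t)/\int_0^t f\to\sigma+1$ if $\sigma\ge-1$, and $tf(t)/\int_t^\infty f\to-\sigma-1$ if $\sigma<-1$.

Apply Karamata's theorem to $g^{1/2}$, $g^2$ and $g$, and compare sums with integrals by monotonicity. For $N\ge1$ this gives
$$\sum_{j\le N}g(j)^{1/2}\le CNg(N)^{1/2},\qquad \sum_{j\ge N}g(j)^2\le CNg(N)^2,\qquad Ng(N)=o(G(N)).\tag{1}$$

Monotonicity also gives $\sum_{j<N}g(j)\sim G(N)$. Together with regular variation, it gives $g(\lfloor j/m\rfloor)\le Cg(j)$ for $m=2,3$. In particular $\|S+T\|_g\le C(\|S\|_g+\|T\|_g)$, by Fan's inequality.

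Weyl's inequality with $p=1/2$ gives $(j+1)|\lambda_j(T)|^{1/2}\le\sum_{k\le j}\mu_k(T)^{1/2}$. So by (1) there is $K\ge1$, depending only on $g$, such that
$$\|T\|_g\le1\quad\Longrightarrow\quad|\lambda_j(T)|\le Kg(j)\ \text{ for all } j.\tag{2}$$

## 3. Eigenvalue sums and diagonal sums

**Lemma 2.** Let $A=(a_{ij})_{0\le i,j<n}$ be a complex matrix with columns $a_j$ and eigenvalues $\alpha_j$. Suppose that $|\alpha_j|\le\frac12$ for all $j$. Then, for $N\le n$,
$$\Big|\sum_{j<N}a_{jj}\Big|\le\sum_{j<N}\|a_j\|^{1/2}+\frac12\sum_{j\ge N}\|a_j\|^2+\sum_j|\alpha_j|^2 .$$

*Proof.* Multiplying $A$ by a scalar of modulus one, we may assume that $\sum_{j<N}a_{jj}\ge0$. Let $(e_j)$ be the standard basis of $\mathbb C^n$. For $|\alpha|\le\frac12$, the series of the logarithm gives $\log|1+\alpha|\ge\operatorname{Re}\alpha-|\alpha|^2$. Since $\sum\alpha_j=\sum a_{jj}$, Hadamard's inequality yields
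$$\sum_j\operatorname{Re}a_{jj}-\sum_j|\alpha_j|^2\le\log|\det(I+A)|\le\sum_j\log\|e_j+a_j\|.$$
For $j<N$, use
$$\log\|e_j+a_j\|\le\log(1+\|a_j\|)\le\|a_j\|^{1/2}.$$
For $j\ge N$, use
$$\log\|e_j+a_j\|=\tfrac12\log\big(1+2\operatorname{Re}a_{jj}+\|a_j\|^2\big)\le\operatorname{Re}a_{jj}+\tfrac12\|a_j\|^2 .$$
The terms $\operatorname{Re}a_{jj}$ with $j\ge N$ cancel, and the lemma follows. ∎

Estimating every column in the second way gives Carleman's classical bound for the regularized determinant. The point of the lemma is to treat the first $N$ columns differently, so that their diagonal entries survive the cancellation.

**Proposition 3.** Let $T\in\mathcal L_g$, and let $(e_j)_{j\ge0}$ be an orthonormal basis of $\mathcal H$. Suppose that $\|T\|_g\le M$ and $\|Te_j\|\le Mg(j)$ for all $j$. Then, for every eigenvalue sequence and every $N\ge1$,
$$\Big|\sum_{j<N}\langle Te_j,e_j\rangle-s_N(T)\Big|\le CMNg(N).$$

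*Proof.* We may take $M=1$. Fix $N$. We reduce to Lemma 2 by two devices familiar from proofs of Lidskii's theorem (cf. [7, Chapter III]).

*Step 1: remove the first $N$ eigenvalues.* Triangularize $T$ on the root spaces of its nonzero eigenvalues, which are finite-dimensional. This gives an invariant subspace $E$, with $\dim E\le N$, on which the eigenvalues of $T$ are exactly the nonzero terms among $\lambda_0(T),\dots,\lambda_{N-1}(T)$. Let $P$ be the orthogonal projection onto $E$, and put $B=(I-P)T$.

The finite-rank operator $PT$ has trace $\operatorname{Tr}(T|_E)=s_N(T)$. Computing this trace in the basis $(e_j)$ gives
$$\sum_{j<N}\langle Te_j,e_j\rangle-s_N(T)=\sum_{j<N}\langle Be_j,e_j\rangle-\sum_{j\ge N}\langle Te_j,Pe_j\rangle.\tag{3}$$
We have $\sum_j\|Pe_j\|^2=\dim E\le N$. By Cauchy–Schwarz and (1), the last sum in (3) has modulus at most
$$N^{1/2}\Big(\sum_{j\ge N}g(j)^2\Big)^{1/2}\le CNg(N).$$

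Suppose that $Bx=\lambda x$ with $\lambda\ne0$ and $x\ne0$. Then $x\perp E$ and $Tx-\lambda x\in E$. So $E+\mathbb Cx$ is $T$-invariant, and the eigenvalues of $T$ on it are those on $E$ together with one more copy of $\lambda$. Hence $\lambda=\lambda_j(T)$ for some $j\ge N$. By (2), the spectral radius of $B$ is at most $|\lambda_N(T)|\le Kg(N)$.

*Step 2: pass to a matrix.* Put $r=2Kg(N)$. By the spectral radius formula, $\|B^k\|<r^k$ for some $k$. Let $Q_n$ be the orthogonal projection onto the span of $e_0,\dots,e_{n-1}$. Since $B$ is compact, $B_n=Q_nBQ_n$ tends to $B$ in norm. Fix $n\ge N$ with $\|B_n^k\|<r^k$. Then every eigenvalue of $B_n$ has modulus less than $r$. Also $\|B_ne_j\|\le g(j)$ and $\|B_n\|_g\le1$, so (2) applies to $B_n$.

Let $A$ be the $n\times n$ matrix of $B_n/(2r)$. Its columns and its eigenvalues, the latter ordered by non-increasing modulus, satisfy
$$\|a_j\|\le\frac{g(j)}{g(N)},\qquad|\alpha_j|\le\min\Big\{\frac12,\frac{g(j)}{g(N)}\Big\}.$$
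Lemma 2 and (1) now give
$$\frac1{2r}\Big|\sum_{j<N}\langle Be_j,e_j\rangle\Big|\le\sum_{j<N}\Big(\frac{g(j)}{g(N)}\Big)^{1/2}+\frac32\sum_{j\ge N}\Big(\frac{g(j)}{g(N)}\Big)^2+\frac N4\le CN.$$
So the first sum on the right of (3) also has modulus at most $CNg(N)$. ∎

## 4. Proof of Theorem 1

**Part (a).** By scaling, assume that $\|S\|_g+\|T\|_g=1$. The operator
$$H=S^*S+T^*T+T_g^2$$
is positive and compact, and the last term makes it injective. So $\mathcal H$ has an orthonormal basis with $He_j=\mu_j(H)e_j$. By Fan's inequality,
$$\|Se_j\|^2+\|Te_j\|^2\le\langle He_j,e_j\rangle=\mu_j(H)\le3g(\lfloor j/3\rfloor)^2\le Cg(j)^2 .$$
Thus Proposition 3 applies to $S$, $T$ and $S+T$ in this one basis, with $M=C$. Diagonal entries are additive, so (a) follows. The bound is $o(G(N))$ by (1).

**A linear map.** Put $\delta(T)=\limsup_j\mu_j(T)/g(j)$. Weyl's inequality and $\sum_{j<N}g(j)\sim G(N)\to\infty$ give
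$$|\tau_N(T)|\le\tau_N(|T|),\qquad\limsup_N\tau_N(|T|)\le\delta(T)\le\|T\|_g.\tag{4}$$
Let $\tau(T)$ be the class of the sequence $(\tau_N(T))_N$ in $\ell_\infty/c_0$. It has the following properties.

- It does not depend on the eigenvalue sequence, by (a) with $S=0$.
- The map $\tau$ is homogeneous, and it is additive by (a).
- By (4), $\tau$ is continuous and vanishes on finite-rank operators, hence on $(\mathcal L_g)_0$.
- We have $\tau(T_g)=1$, since $\mu_j(T_g)=g(j)$ for large $j$.
- If $U$ is unitary, then $UT$ and $TU$ are similar, so $\tau(UT)=\tau(TU)$. Unitaries span the bounded operators, so $\tau$ vanishes on all commutators.

**Part (d).** The set in question is $\tau^{-1}(\mathbb C\cdot1)$, which is a closed subspace. On it, $\tau(T)=(\lim_N\tau_N(T))\cdot1$. Also $\tau_N(T)\ge0$ when $T\ge0$. So (d) follows from the properties above.

**Part (b).** An extended limit $\omega$ factors through $\ell_\infty/c_0$, and $\operatorname{Tr}_\omega=\omega\circ\tau$. So (b) follows from the same properties, from (4), and from the positivity of $\omega$.

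**Part (c).** Conditions 2 and 3 both say that $\tau(T)=L\cdot1$, and this implies condition 1. If they fail, then some subsequence $\tau_{N_k}(T)$ converges to a number $L'\ne L$. The limit along a free ultrafilter containing the set $\{N_k\}$ is an extended limit $\omega$ with $\operatorname{Tr}_\omega(T)=L'$. So condition 1 fails. ∎

**Remark (Lidskii's theorem follows).** Let $T\ne0$ be of trace class, so that $\varepsilon_j=(j+1)\mu_j(T)\to0$. Put
$$h(t)=\sup_j\ \varepsilon_j\min\Big\{1,\frac{\log(j+2)}{\log(t+2)}\Big\}.$$
Then $h$ is non-increasing and tends to $0$, while $h(t)\log(t+2)$ is non-decreasing. Hence $g(t)=h(t)/(t+1)$ satisfies our hypotheses, $T\in\mathcal L_g$, and $Ng(N)\to0$. Proposition 3, in the basis constructed in part (a) with $S=0$, gives $\sum_j\lambda_j(T)=\operatorname{Tr}T$.

## 5. Weyl operators

For completeness we prove the other two theorems stated in the introduction of [13].

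For selfadjoint $T\in\mathcal L_g$, put $\lambda_j^\pm(T)=\mu_j(T_\pm)$, where $T_\pm$ are the positive and negative parts of $T$. Call $T$ a *Weyl operator* if both limits
$$\Lambda^\pm(T)=\lim_j\frac{\lambda_j^\pm(T)}{g(j)}$$
exist. A general $T\in\mathcal L_g$ is a Weyl operator if its real and imaginary parts are. In that case put $\Lambda^\pm(T)=\Lambda^\pm(\operatorname{Re}T)+i\Lambda^\pm(\operatorname{Im}T)$.

**Theorem 4** ([13]). If $T$ is a Weyl operator, then $\varphi(T)=\Lambda^+(T)-\Lambda^-(T)$ for every positive normalized trace $\varphi$. Thus $T$ is strongly measurable, and this value is its integral.

*Proof.* By linearity we may assume that $T\ge0$ and $\mu_j(T)/g(j)\to c$. Define $D\xi_j=\mu_j(T)\xi_j$. Then $T=VDV^*$ for an isometry $V$, so $\varphi(T)=\varphi(DV^*V)=\varphi(D)$.

All rank-one orthogonal projections are unitarily equivalent, so $\varphi$ takes a single value $a\ge0$ on them. Positivity gives $a\sum_{j<N}g(j)\le\varphi(T_g)=1$ for all $N$, and hence $a=0$. Therefore changing finitely many diagonal entries of $D$ does not change $\varphi(D)$.

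Given $\varepsilon>0$, such a change achieves $(c-\varepsilon)T_g\le D\le(c+\varepsilon)T_g$. So $|\varphi(T)-c|\le\varepsilon$. ∎

This argument avoids the automatic continuity of positive traces, which is used in [13].

In the last theorem, $g$ may have any index $\rho<0$, meaning that $g(ct)/g(t)\to c^\rho$, and $G$ may be bounded. The proof is the classical index-splitting argument of Ky Fan [5] and Birman–Solomyak [3, 4]. It does not need the optimized Hölder estimates or the formula for the quotient quasi-norm proved in [13].

**Theorem 5** ([13]). Let $T\in\mathcal L_g$, and let $T_\ell$ be Weyl operators that converge to $T$ in $\mathcal L_g/(\mathcal L_g)_0$. Then $T$ is a Weyl operator, and $\Lambda^\pm(T_\ell)\to\Lambda^\pm(T)$.

*Proof.* Define $\delta$ as in Section 4. Fan's inequality gives $\delta(X+Y)\le C(\delta(X)+\delta(Y))$. Also $\delta\le\|\cdot\|_g$, and $\delta$ vanishes on finite-rank operators. It follows that $\delta$ vanishes on $(\mathcal L_g)_0$, and then that $\delta_\ell:=\delta(T-T_\ell)\to0$. Since $\delta(X^*)=\delta(X)$, the same holds for real and imaginary parts. So we may assume that all the operators are selfadjoint.

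Fix a sign. Let $m$ and $M$ be the lower and upper limits of the bounded sequence $\lambda_j^\pm(T)/g(j)$. For $0<\theta<1$ and $k=\lfloor\theta j\rfloor$, the min-max principle gives
$$\lambda^\pm_{j+k}(T_\ell)-\mu_k(T-T_\ell)\le\lambda_j^\pm(T)\le\lambda^\pm_{j-k}(T_\ell)+\mu_k(T-T_\ell).$$
By monotonicity and regular variation, $g(n_j)/g(j)\to c^\rho$ whenever $n_j/j\to c>0$. Dividing by $g(j)$ and letting $j\to\infty$ therefore gives
$$(1+\theta)^\rho\Lambda^\pm(T_\ell)-\theta^\rho\delta_\ell\le m\le M\le(1-\theta)^\rho\Lambda^\pm(T_\ell)+\theta^\rho\delta_\ell .$$
Let $\ell\to\infty$, and then $\theta\to0$. We obtain
$$\limsup_\ell\Lambda^\pm(T_\ell)\le m\le M\le\liminf_\ell\Lambda^\pm(T_\ell),$$
so these four numbers are equal. ∎

Replacing $\lambda_j^\pm$ by $\mu_j$ in the last paragraph, and using Fan's inequality, proves the singular-value version of Theorem 5. No selfadjointness is needed there.
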